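# A short proof of the factorization theorem for coboundary dynamical Lie algebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** L.-C. Li showed that the Hamiltonian flows attached to a solution of the modified dynamical Yang–Baxter equation are solved by a factorization problem on a Lie groupoid. We give a short proof of this theorem. One substitution turns the conditions on the factors into a single initial value problem, which yields existence, uniqueness and the formula for the flow together. We also show that the factors exist exactly as long as the flow does. As an illustration, we compute them for the hyperbolic spin Calogero–Moser systems and the spin Toda lattices.

## 1. Introduction

The Lax equations of the Adler–Kostant–Symes scheme, and more generally of classical r-matrix theory, are solved by factorizing a one-parameter subgroup (see [A], [K], [S], [STS]). When the r-matrix depends on a dynamical variable, Lie groups and Lie algebras give way to Lie groupoids and Lie algebroids [EV], [BKS], [LP]. Li and Xu [LX] used these algebroids to construct spin Calogero–Moser systems. Li then extended the factorization method to this setting, for Poisson groupoids in [L1] and for the duals of coboundary dynamical Lie algebroids in [L2]. The algebroid version, Theorem 4.7 of [L2], is our subject. It is applied further in [L3].

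The proof in [L1], [L2], which is the only one we know, has three parts. For uniqueness, one shows that a factorization at a fixed time is determined up to the action of a subgroupoid, and then removes this ambiguity by a differential argument. Next, one verifies that the factors produce a solution of the Lax equation. For existence, one builds candidate factors from a solution of the Lax equation and computes their quotient.

Our purpose is to replace these three parts by one. Every pair with $k_+k_-^{-1}=e^{2t\xi}$ has the form $k_\pm=e^{\pm t\xi}g$. In terms of $g$, the remaining conditions of the theorem are *equivalent* to

$$\dot q=\Pi\,\mathrm{Ad}_{g^{-1}}\xi,\qquad g^{-1}\dot g=R(q)\,\mathrm{Ad}_{g^{-1}}\xi,\qquad (q,g)(0)=(q_0,1).$$

Existence and uniqueness are then those of an ordinary differential equation, and the Lax equation follows by one differentiation. We need no quotient of a groupoid, no factorization result at a fixed time, and no previously known solution of the Lax equation. The hypotheses of simple connectivity made in [L2] are also unnecessary.

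Several ingredients have precedents. Subtracting the logarithmic derivatives of the two factors is the classical step of [STS], and it appears in Li's verification. What we add is to use it to obtain a closed equation for the factors, equivalent to the whole problem. For constant linear splittings, Chu and Norris [CN] described the factors by differential equations without any subalgebra condition. Fehér and Pusztai [FP] avoided groupoids altogether by projecting geodesics. Their method concerns the quadratic Hamiltonian and non-degenerate r-matrices over an Abelian subalgebra, and does not give the general theorem.

The paper is organized as follows. Section 2 defines the groupoid and the equations which occur in the theorem. Section 3 contains the theorem, its proof, and the determination of the maximal time interval. Section 4, which is not needed for the proof, treats the examples. The one bracket computation that we require is done in the Appendix. Sections 2 and 3 assume no result of [L1] or [L2]. Apart from elementary facts on differential equations, they use only the general Lie theory of groupoids, and only to define the groupoid named in the statement.

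## 2. Coboundary dynamical Lie algebroids and the associated Lax equations

Let $G$ be a connected finite-dimensional Lie group and $H$ a connected Lie subgroup, with Lie algebras $\mathfrak g$ and $\mathfrak h$. Let $(\cdot,\cdot)$ be a non-degenerate invariant symmetric bilinear form on $\mathfrak g$ whose restriction to $\mathfrak h$ is non-degenerate. We use it to identify both algebras with their duals, and we write $\Pi$ for the orthogonal projection onto $\mathfrak h$. Holomorphic data are included by passing to the real parts of the form and of the Hamiltonian.

Let $U\subset\mathfrak h$ be a connected $\mathrm{Ad}_H$-invariant open set. Let $R:U\to\mathrm{End}(\mathfrak g)$ be smooth, pointwise skew-symmetric and $H$-equivariant:

$$R(\mathrm{Ad}_hq)=\mathrm{Ad}_h\,R(q)\,\mathrm{Ad}_{h^{-1}}.\tag{2.1}$$

We often suppress the argument $q$. For $A,B\in\mathfrak g$, define $[A,B]_R\in\mathfrak g$ and $C(A,B)\in\mathfrak h$ by

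$$[A,B]_R=[RA,B]+[A,RB],\qquad (C(A,B),\lambda)=(dR(\lambda)A,B)\quad(\lambda\in\mathfrak h).$$

We assume that, for a real constant $\kappa\ne0$, $R$ satisfies the modified dynamical Yang–Baxter equation

$$[RA,RB]+\kappa^2[A,B]+dR(\Pi A)B-dR(\Pi B)A=R[A,B]_R-C(A,B),\tag{2.2}$$

and we put $R^\pm=R\pm\kappa$. Theorem 4.7 of [L2] is stated for $\kappa=1$, while the examples have $\kappa=\frac12$.

Let $\Gamma=U\times G\times U$ be the trivial groupoid. Thus $(u,g,v)$ has target $u$ and source $v$, and $(u,g,v)(v,g',w)=(u,gg',w)$. Pairs of elements of $\Gamma$ with the same target and source form the groupoid $P=U\times G\times G\times U$.

We describe Lie algebroids by left-invariant vector fields. If a curve $\sigma$ in a Lie groupoid has constant target, then $\sigma^{-1}\dot\sigma$ denotes its velocity translated on the left to the Lie algebroid. We have $A\Gamma=U\times\mathfrak h\times\mathfrak g$ and $AP=U\times\mathfrak h\times\mathfrak g\times\mathfrak g$. A section $(v,a_+,a_-)$ of $AP$, abbreviated $(v,a_\pm)$, has anchor $v$, and

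$$[(v,a_\pm),(v',a'_\pm)]=\bigl(dv'(v)-dv(v'),\ da'_\pm(v)-da_\pm(v')+[a_\pm,a'_\pm]\bigr).\tag{2.3}$$

**Definition 2.1** ([BKS], [LP], [L2]). The *coboundary dynamical Lie algebroid* of $R$ is the bundle $A^*\Gamma=U\times\mathfrak h\times\mathfrak g$ with anchor $(q,Z,A)\mapsto\Pi A+[Z,q]$. Its bracket is given on constant sections by

$$[(Z,A),(Z',A')]=\bigl(C(A,A')-[Z,Z'],\ [A,A']_R-[Z,A']+[Z',A]\bigr)\tag{2.4}$$

and is extended by the Leibniz rule. The maps $\mathcal R^\pm:A^*\Gamma\to A\Gamma$ are

$$\mathcal R^\pm(q,Z,A)=\bigl(q,\ \Pi A+[Z,q],\ R^\pm(q)A-Z\bigr).\tag{2.5}$$

The next lemma is Theorem 4.5(a) of [L2]. Working with constant sections gives it a short proof.

**Lemma 2.2.** *The map $\phi=(\mathcal R^+,\mathcal R^-):A^*\Gamma\to AP$ is injective and preserves anchors and brackets.*

*Proof.* See the Appendix. $\square$

We recall three standard facts [MM, §6.3].

1. A subalgebroid of an integrable Lie algebroid is integrable.
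2. An integrable Lie algebroid is the algebroid of a Lie groupoid with connected and simply connected source fibres.
3. Every morphism from the algebroid of such a groupoid to the algebroid of a Lie groupoid is the derivative of a unique morphism of Lie groupoids.

By Lemma 2.2, $A^*\Gamma$ therefore has a source-simply connected groupoid $\Gamma^*$, and $\phi$ integrates to a morphism $\Phi:\Gamma^*\to P$ over the identity of $U$. As in [L2], we write

$$\mathrm{Im}(\mathcal R^+,\mathcal R^-)=\Phi(\Gamma^*)\subset P.$$

We turn to the flows. Let $I(\mathfrak g)$ be the ring of smooth invariant functions on $\mathfrak g$. The gradient of $f\in I(\mathfrak g)$ satisfies

$$df(\mathrm{Ad}_gX)=\mathrm{Ad}_g\,df(X),\qquad [X,df(X)]=0.\tag{2.6}$$

The dual $A\Gamma$ of $A^*\Gamma$ carries the Lie–Poisson structure. If $l_s$ is the fibrewise linear function defined by a section $s$, then $\{l_s,l_{s'}\}=l_{[s,s']}$, and $\{l_s,\cdot\}$ acts on functions of $q$ as the anchor of $s$.

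Take $F(q,\lambda,X)=f(X)$, with Hamilton's equations $\dot\psi=\{F,\psi\}$. At a given point, $F$ has the same differential as $l_{(0,Y)}$, where $Y=df(X)$ is held fixed. Hence $\dot q=\Pi Y$, and (2.4) and (2.6) give

$$(\dot\lambda,Z)+(\dot X,A)=(\lambda,C(Y,A))+(X,[Y,A]_R+[Z,Y])=(dR(\lambda)Y+[X,RY],A).$$

So $\lambda$ is conserved, and on $U\times\{0\}\times\mathfrak g$ the flow of $F$ is given by the Lax equations

$$\dot q=\Pi\,df(X),\qquad \dot X=[X,R(q)\,df(X)].\tag{2.7}$$

## 3. The factorization theorem and the lifetime of the factors

For $\xi\in\mathfrak g$, the constant section $(0,0,\xi)$ of $A\Gamma$ has exponential $\exp\{t(0,0,\xi)\}(q)=(q,e^{t\xi},q)$. An element $\gamma=(u,k,v)$ of $\Gamma$ acts by $\mathbf{Ad}_\gamma(v,0,X)=(u,0,\mathrm{Ad}_kX)$.

**Theorem 3.1** (Li [L2, Theorem 4.7]). *Let $f\in I(\mathfrak g)$, $q_0\in U$ and $X_0\in\mathfrak g$, and put $\xi=df(X_0)$. For some $0<T\le\infty$, there is exactly one smooth curve*

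$$(\gamma_+(t),\gamma_-(t))=\bigl((q_0,k_+(t),q(t)),\,(q_0,k_-(t),q(t))\bigr),\qquad 0\le t<T,$$

*in $\mathrm{Im}(\mathcal R^+,\mathcal R^-)$ such that*

$$\gamma_+(t)\,\gamma_-(t)^{-1}=\exp\{2\kappa t\,(0,0,\xi)\}(q_0),\tag{3.1}$$

$$(\gamma_+^{-1}\dot\gamma_+,\ \gamma_-^{-1}\dot\gamma_-)\in(\mathcal R^+,\mathcal R^-)\bigl(\{q(t)\}\times\{0\}\times\mathfrak g\bigr),\tag{3.2}$$

$$\gamma_\pm(0)=(q_0,1,q_0).\tag{3.3}$$

*For either choice of sign, the solution of (2.7) with initial value $(q_0,X_0)$ is*

$$(q(t),0,X(t))=\mathbf{Ad}_{\gamma_\pm(t)^{-1}}(q_0,0,X_0).\tag{3.4}$$

*Proof.* Condition (3.1) says that $e^{-\kappa t\xi}k_+=e^{\kappa t\xi}k_-$. Call this common value $g$. Then

$$k_\pm=e^{\pm\kappa t\xi}g,\qquad k_\pm^{-1}\dot k_\pm=g^{-1}\dot g\pm\kappa\,\mathrm{Ad}_{g^{-1}}\xi.\tag{3.5}$$

Condition (3.2) says that, for some $Y(t)\in\mathfrak g$,

$$\dot q=\Pi Y,\qquad k_\pm^{-1}\dot k_\pm=R(q)Y\pm\kappa Y.\tag{3.6}$$

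By (3.5), the two equations for $k_\pm$ hold if and only if $Y=\mathrm{Ad}_{g^{-1}}\xi$ and $g^{-1}\dot g=R(q)Y$. Hence the curves in $P$ satisfying (3.1)–(3.3) correspond bijectively to the solutions of

$$\dot q=\Pi\,\mathrm{Ad}_{g^{-1}}\xi,\qquad g^{-1}\dot g=R(q)\,\mathrm{Ad}_{g^{-1}}\xi,\qquad (q,g)(0)=(q_0,1).\tag{3.7}$$

This is the initial value problem for a smooth vector field on $U\times G$. It has a smooth solution on some interval $[0,T)$, and at most one solution on any such interval.

To see that the resulting curve lies in $\mathrm{Im}(\mathcal R^+,\mathcal R^-)$, note that the constant sections $(0,Y(t))$ of $A^*\Gamma$ define a time-dependent left-invariant vector field on $\Gamma^*$. Let $\sigma$ be its integral curve starting at the unit over $q_0$, and decrease $T$ so that $\sigma$ is defined on $[0,T)$. Since $\Phi$ has derivative $\phi$, the curve $\Phi(\sigma)$ solves (3.6) for this same $Y(t)$, with initial value (3.3). It therefore equals $(\gamma_+,\gamma_-)$.

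Finally, put $X=\mathrm{Ad}_{g^{-1}}X_0$. By (2.6), $\xi$ commutes with $X_0$, so $X=\mathrm{Ad}_{k_\pm^{-1}}X_0$, which is (3.4). Also by (2.6), $df(X)=\mathrm{Ad}_{g^{-1}}\xi$. Thus (3.7) gives

$$\dot q=\Pi\,df(X),\qquad \dot X=[X,g^{-1}\dot g]=[X,R(q)\,df(X)].\qquad\square$$

The theorem leaves $T$ unspecified. The following supplement determines its best value. The computation which ends the proof is the one Li uses for existence.

**Proposition 3.2.** *Let $[0,T_*)$ be the maximal forward interval of the solution of (2.7) with initial value $(q_0,X_0)$. Then Theorem 3.1 holds with $T=T_*$, and with no larger $T$.*

*Proof.* Factors on $[0,T)$ give a solution of (2.7) on $[0,T)$, so $T\le T_*$.

Conversely, let $(q,X)$ be the maximal solution and put $Y=df(X)$. Define the vector field on $\Gamma^*$ and the curve $\sigma$ as above. Suppose that $\sigma$ exists only on $[0,s)$, with $s<T_*$. Let $\tau$ be the integral curve which passes at time $s$ through the unit over $q(s)$. Both curves have source $q(t)$, because their sources have velocity $\Pi Y(t)$. For $r<s$ close to $s$, left invariance shows that $t\mapsto\sigma(r)\tau(r)^{-1}\tau(t)$ continues $\sigma$ beyond $s$. This is a contradiction. (This is the usual integration of algebroid paths; compare [CF, §1].)

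Hence $\Phi(\sigma)$ is defined on $[0,T_*)$, where it satisfies (3.3) and (3.6). Since $[X,Y]=0$, equations (2.7) and (3.6) show that $\mathrm{Ad}_{k_-}X$ is constant, and so $\mathrm{Ad}_{k_-}Y=\xi$. For $c=k_+k_-^{-1}$ we obtain $c^{-1}\dot c=2\kappa\,\mathrm{Ad}_{k_-}Y=2\kappa\xi$, which gives (3.1). $\square$

**Remark 3.3.** (a) Uniqueness holds among all $C^1$ curves in $P$. The hypotheses (2.1) and (2.2) serve only to confine the factors to $\mathrm{Im}(\mathcal R^+,\mathcal R^-)$. This confinement is what makes them computable in examples.

(b) At a fixed time, uniqueness modulo $H$ can fail globally. Take $G=SL(2,\mathbb C)$, $H=\{1\}$ and $\kappa=1$. Let $R$ be $1$, $0$ and $-1$ on the strictly lower triangular, diagonal and strictly upper triangular matrices, respectively. Then $\mathrm{Im}(\mathcal R^+,\mathcal R^-)$ contains $(e^A,e^{-A})$ for every diagonal $A\in\mathfrak g$. So it contains $(1,1)$ and $(-1,-1)$, both of which factorize the identity. Corollary 4.6 of [L2], on which the original uniqueness argument rests, must therefore be read locally. The proof above uses neither that statement nor injectivity of $\Phi$.

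## 4. The factors for the hyperbolic spin Calogero–Moser systems and the spin Toda lattices

In [L2], the explicit factors are obtained from an isomorphism between two quotient algebroids and its lift to groupoids. We show that the same formulas follow directly from (3.6).

Let $\mathfrak g$ be complex simple, with its Killing form, let $\mathfrak h$ be a Cartan subalgebra, and let $\kappa=\frac12$. Fix a set $\pi'$ of simple roots, and let $\langle\pi'\rangle$ be the set of roots in its span. Write $\mathfrak g=\mathfrak n^-\oplus\mathfrak g'\oplus\mathfrak n^+$, where $\mathfrak g'=\mathfrak h\oplus\sum_{\alpha\in\langle\pi'\rangle}\mathfrak g_\alpha$ and $\mathfrak n^\pm$ are spanned by the remaining positive and negative root spaces. Let $N^\pm$ and $G'$ be the corresponding connected subgroups.

The r-matrix of [EV], [L2] acts by $0$ on $\mathfrak h$, by $\mp\frac12$ on $\mathfrak n^\pm$, and by $-\frac12\coth\frac12\alpha(q)$ on $\mathfrak g_\alpha$ for $\alpha\in\langle\pi'\rangle$. It is defined where $e^{\alpha(q)}\ne1$ for these $\alpha$. By inspection,

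$$R^\pm(q)\,\mathfrak g\subset\mathfrak n^\mp\oplus\mathfrak g',\qquad R^-(q)=\mathrm{Ad}_{e^q}R^+(q)-\Pi\ \text{ on }\mathfrak g'.\tag{4.1}$$

For small $t$, there is a unique Gauss decomposition

$$e^{t\xi}=n_-(t)\,D(t)\,n_+(t)^{-1},\qquad n_\pm\in N^\pm,\quad D\in G'.$$

The map $(xH,u)\mapsto xe^ux^{-1}$ from $G'/H\times\mathfrak h$ to $G'$ is a local diffeomorphism at $(H,q_0)$, because $e^{\alpha(q_0)}\neq1$ for $\alpha\in\langle\pi'\rangle$. We may therefore choose smooth curves $x(t)\in G'$ and $u(t)\in\mathfrak h$ with

$$D(t)e^{q_0}=x(t)e^{u(t)}x(t)^{-1},\qquad x(0)=1,\quad u(0)=q_0.$$

**Proposition 4.1.** *For small $t$, the factors of Theorem 3.1 are given by $q=u$, $k_+=n_-l$ and $k_-=n_+e^{q_0}le^{-q}$, where*

$$l(t)=x(t)\exp\Bigl\{\tfrac12(q(t)-q_0)-\int_0^t\Pi(x^{-1}\dot x)\,dt'\Bigr\}.$$

*Proof.* By (3.6) and (4.1), $k_\pm=\nu_\mp l_\pm$ with $\nu_\mp\in N^\mp$ and $l_\pm\in G'$. The projections $N^\mp G'\to G'$ are homomorphisms, so $l_\pm^{-1}\dot l_\pm=R^\pm(q)Y'$, where $Y'$ is the component of $Y$ in $\mathfrak g'$. By (4.1), $e^{q_0}l_+e^{-q}$ solves the same initial value problem as $l_-$, and hence equals it. Consequently

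$$e^{t\xi}=\nu_-\bigl(l_+e^ql_+^{-1}e^{-q_0}\bigr)\nu_+^{-1}.$$

It follows that $\nu_\pm=n_\pm$, $q=u$ and $l_+=xb$, with $b(t)\in H$ and $b(0)=1$. Applying $\Pi$ to the equation for $l_+$ gives $\Pi(x^{-1}\dot x)+b^{-1}\dot b=\frac12\dot q$. Integrating, we find $l_+=l$. $\square$

We now take $f(X)=\frac12(X,X)$, and use the equations of motion in the form given in [L2, §5].

**(a) The hyperbolic spin Calogero–Moser systems.** The variables are $(q,p,s)$ with $\Pi s=0$, and the Lax operator is $L=p-R^-(q)s$. The pair $(q,L)$ satisfies (2.7), and $\dot s=[s,R^+(q)L]$. Since $k_+^{-1}\dot k_+=R^+(q)L$, Proposition 4.1 with $\xi=L(0)$ gives

$$q(t)=u(t),\qquad s(t)=\mathrm{Ad}_{k_+(t)^{-1}}s(0),\qquad p(t)=\Pi\,\mathrm{Ad}_{k_+(t)^{-1}}L(0).$$

This is the solution of [L2, Theorem 6.4].

**(b) The spin Toda lattices.** All of these use the constant r-matrix, which is the case $G'=H$ above. The Lax operator $L$ has $\Pi L=p+\frac12\Pi\eta$. The pair $(q,L)$ satisfies (2.7), and the spin satisfies $\dot\eta=[\eta,\frac12\dot q]$. Proposition 4.1 with $\xi=L(0)$ gives $q=q_0+\log D$ and $k_\pm=n_\mp e^{\pm(q-q_0)/2}$. Hence

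$$\eta(t)=\mathrm{Ad}_{e^{-(q(t)-q_0)/2}}\,\eta(0),\qquad p(t)=\Pi\,\mathrm{Ad}_{k_+(t)^{-1}}L(0)-\tfrac12\Pi\eta(0).$$

This is the solution of [L2, Theorem 6.7].

## Appendix

**Proof of Lemma 2.2.** The last two components of $\phi(q,Z,A)$ differ by $2\kappa A$, and they equal $-Z$ when $A=0$. So $\phi$ is injective. It preserves anchors by (2.5). By the Leibniz rule, it remains to compare brackets of constant sections. Their images are spanned by

$$V_A=\phi(0,A)=(\Pi A,\ R^\pm A),\qquad W_Z=\phi(Z,0)=([Z,q],\ -Z).$$

Differentiating (2.1) gives

$$dR([Z,q])A=[Z,RA]-R[Z,A].\tag{A.1}$$

Pair this with $B$. Skew-symmetry of $R$ and invariance of the form give $(C(A,B),[Z,q])=(Z,[A,B]_R)$ for all $Z\in\mathfrak h$, that is,

$$\Pi[A,B]_R+[C(A,B),q]=0.\tag{A.2}$$

We now apply (2.3). The Jacobi identity gives

$$[W_Z,W_{Z'}]=\bigl(-[[Z,Z'],q],\ [Z,Z']\bigr)=-W_{[Z,Z']}.$$

By (A.1), and because $\Pi$ commutes with $\mathrm{ad}_Z$,

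$$[W_Z,V_A]=\bigl(-[Z,\Pi A],\ dR([Z,q])A-[Z,R^\pm A]\bigr)=-V_{[Z,A]}.$$

By (2.2) and then (A.2),

$$\begin{aligned}[V_A,V_B]&=\bigl(0,\ dR(\Pi A)B-dR(\Pi B)A+[RA,RB]+\kappa^2[A,B]\pm\kappa[A,B]_R\bigr)\\&=\bigl(0,\ R^\pm[A,B]_R-C(A,B)\bigr)\\&=\phi\bigl(C(A,B),[A,B]_R\bigr).\end{aligned}$$

These are the images under $\phi$ of the brackets (2.4). Since $\phi$ is injective, the computation also proves the Jacobi identity for $A^*\Gamma$. $\square$
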